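# On the boundaries of the mixing domain in volume-preserving systems with resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeated passages through a resonance let the streamlines of a nearly integrable volume-preserving flow wander over a domain whose width does not vanish with the perturbation $\varepsilon$. Vainchtein, Neishtadt and Mezic identified this domain, in the first approximation, with the set of averaged streamlines that meet the resonance. For a class of analytic 3-D flows we prove that it is bounded by two invariant tori, that no invariant torus separates them, and that some streamlines travel from one boundary to the other. Each boundary is displaced from the first approximation by
$$A\sqrt\varepsilon+C\varepsilon\ell^2\ln^2(B\ell\ln\ell/K),\qquad \ell=\ln(1/\varepsilon),$$
with explicit $A,B,C$. The number $K$ is determined by the breakup threshold of the standard map, and its limit points lie between $0.9716$ and $63/64$. The result applies to their Taylor–Couette flow, whether or not capture into resonance is possible.

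## 1. Introduction.

Many nearly integrable 3-D flows have two slow variables and one fast variable, the angle along a closed unperturbed streamline. Averaging over the angle gives an adiabatic invariant. While the frequency of the angle stays away from zero, KAM theory keeps this invariant nearly constant forever [2]. Where the frequency vanishes, a streamline passes through a resonance and the invariant jumps [3]. Chaotic advection caused by such jumps was described by Cartwright, Feingold and Piro [4]. Vainchtein, Neishtadt and Mezic [1] developed the theory of the jumps for volume-preserving systems and calculated the width of the mixing domain of a Taylor–Couette flow.

Their width is a first approximation, supported by numerical simulations. It leaves open whether an invariant torus can survive inside the domain, and where exactly the domain ends. Later rigorous work has concentrated on statistics. Dolgopyat [5] proved a Markov limit for the adiabatic invariant in the presence of captures, and Blumenthal, De Simoi and Zhang [6] proved a central limit theorem for a model map. These theorems concern finite times and random initial data. Non-existence of tori in 3-D flows has been tested numerically [7]. For a slowly forced pendulum, Soskin, Yevtushenko and Mannella [8] estimated the width by an adiabatic argument that takes the separatrix into account; the term of order $\sqrt\varepsilon$ below is what such reasoning suggests. The idea that a separatrix layer ends where a local standard map becomes critical is due to Chirikov [9], and Treschev [10] made it precise for thin layers. We know of no earlier rigorous determination of the boundaries of a domain swept by a resonance.

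This paper has two aims. The first is to show that for every small $\varepsilon$ the resonance destroys all tori that would separate the domain, with no assumption on the independence of the jumps. The second is to locate the last surviving tori with an error $O(\varepsilon\ell^2\ln\ell)$, whose coefficient is confined to a narrow explicit interval.

Section 2 introduces the equations, and Sect. 3 states the result. In Sect. 4 we exclude tori from the interior of the domain. In Sect. 5 we reduce the motion at the edge to the standard map, and in Sect. 6 we complete the proof. Section 7 treats the flow of [1].

## 2. Main equations. The resonance and the barriers.

As in [1], we consider a flow
$$\dot I=\varepsilon v(I,s,\theta),\qquad \dot s=\varepsilon b(I,s,\theta),\qquad \dot\theta=\omega(I,s)+\varepsilon\tilde v(I,s,\theta)$$
that preserves a volume $\varrho(I,s)\,dI\,ds\,d\theta$. Here $I$ labels the averaged streamlines, so that the mean $\langle v\rangle$ over $\theta$ is zero, and $s$ is a periodic coordinate along them. We assume $b>0$ and use $s$ as the time.

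By the averaged continuity equation, $\varrho\langle b\rangle$ does not depend on $s$. Define $p$ by $dp=\varrho\langle b\rangle\,dI$, and replace $\theta$ by the angle $\int b\,d\theta/\langle b\rangle$. The flux through a surface $s=\mathrm{const}$ becomes $\varepsilon\,dp\,d\theta$, and $dp/ds$ has zero mean. Hence
$$\frac{dp}{ds}=-\partial_\theta H,\qquad \frac{d\theta}{ds}=\partial_pH,\qquad H=\frac{H_0(p,s)}{\varepsilon}+H_1(p,\theta,s),\tag{1}$$
where $\partial_pH_0=\omega/\langle b\rangle$.

Let the resonance $\omega=0$ be the surface $p=p_R(s)$, and let $p_-$ and $p_+$ be the minimum and the maximum of $p_R$. Normalize $H_0(p_R(s),s)=0$ and put
$$m(s)=\partial_p^2H_0(p_R(s),s),\qquad V(\theta,s)=H_1(p_R(s),\theta,s).$$
We make three assumptions.

1. $H_0$ and $H_1$ are real-analytic, and $\partial_p^2H_0>0$, in a neighborhood $\mathcal N$ of $\{p_-\le p\le p_+\}$.
2. Each value $p_\pm$ is attained at a single point $s_\pm$, and $k_\pm=|p_R''(s_\pm)|>0$.
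3. $V(\cdot,s)$ is not constant for any $s$. At critical points of $p_R$ it attains its maximum at a single angle, and at $s_\pm$ this maximum is non-degenerate.

Define the constants
$$A_\pm=\frac1{2\pi}\int_0^{2\pi}\sqrt{\frac{2(\max V-V)}{m}}\,d\theta,\qquad \lambda_\pm=\sqrt{m|\partial_\theta^2V|},\qquad \Theta_\pm=\oint\partial_p^2H_0(p_\pm,s)\,ds.\tag{2}$$
In the first two, $s=s_\pm$, and $\partial_\theta^2V$ is taken at the maximum.

A *barrier* is an invariant torus $\Gamma\subset\mathcal N$ that is the graph of a continuous function $p(\theta,s)$. Its *flux* $\Phi(\Gamma)=\frac1{2\pi}\int p\,d\theta$ does not depend on $s$.

## 3. Structure of the mixing domain.

The standard map is
$$\eta'=\eta+K\sin\psi,\qquad \psi'=\psi+\eta'\pmod{2\pi}.\tag{3}$$
Let $K_2$ be the supremum of those $K$ for which (3) has an invariant circle going round the cylinder. Let $K_1$ be the supremum of those $K$ for which it has such a circle that is analytic and carries a motion analytically conjugate to a Diophantine rotation.

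**Theorem.** *For all sufficiently small $\varepsilon$ there are barriers $\Gamma_-<\Gamma_+$ with the following properties.*

*(i) No barrier has a point strictly between them. For any neighborhoods of $\Gamma_-$ and $\Gamma_+$, some streamline passes from one neighborhood to the other.*

*(ii) With $\ell=\ln(1/\varepsilon)$,*
$$\Phi(\Gamma_\pm)=p_\pm\pm\left[A_\pm\sqrt\varepsilon+\frac{k_\pm\,\varepsilon\ell^2}{32\pi^2\lambda_\pm^2}\,\ln^2\!\left(\frac{k_\pm\Theta_\pm\,\ell\ln\ell}{2\pi\lambda_\pm^2K_\pm}\right)\right],\tag{4}$$
*where $K_1-o(1)\le K_\pm(\varepsilon)\le K_2+o(1)$ as $\varepsilon\to0$.*

The first term of (4) is the answer of [1]. The second is the mean half-width of the oscillatory domain at the moment when the resonance turns back. A streamline just outside that domain passes near the hyperbolic point once per turn, and the duration of a turn depends logarithmically on its energy. The sum of these logarithms gives a jump that decays exponentially with the square root of the distance to the separatrix. The third term of (4) is the distance at which this jump makes the standard map critical.

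We use three published results.

**Birkhoff's theorem** (see [11, 12]). Consider a finite composition of exact area-preserving twist maps of the cylinder, all twisting in the same direction. Every invariant Jordan curve going round the cylinder is a Lipschitz graph. Such a curve exists whenever a compact invariant set separates the two ends. If two disjoint curves of this kind have no other between them, orbits pass from any neighborhood of one to any neighborhood of the other. This applies to the period map of (1), once $H$ is extended outside $\mathcal N$ as a convex function of $p$, quadratic at infinity.

**Moser's theorem** [11, 13]. Suppose (3) has a circle as in the definition of $K_1$. Consider a map that is close enough to (3) together with sufficiently many derivatives, and under which every closed curve going round the annulus meets its image. Then this map has an invariant curve near that circle.

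**Bounds on the thresholds.** The computer-assisted proofs of [14] and [15] give
$$0.9716\le K_1\le K_2\le 63/64.$$
Both thresholds are believed to equal Greene's value $0.971635\ldots$ [16]. The proof below needs only $0<K_1\le K_2<\infty$.

Below, $\nu=\sqrt\varepsilon$, and $c,C$ are positive constants independent of $\varepsilon$. The sign $\asymp$ means that the ratio lies between two such constants.

## 4. The description of barriers in the vicinity of the resonance.

### 4.1. Rescaling.

Put $\tau=s/\nu$ and $q=(p-p_R(s))/\nu$. For bounded $q$, system (1) becomes
$$\frac{d\theta}{d\tau}=m(s)q+O(\nu),\qquad \frac{dq}{d\tau}=-\partial_\theta V-p_R'(s)+O(\nu).\tag{5}$$

Two streamlines on a barrier, with angles lifted to the real line, cannot overtake each other. So the slope $\zeta=(p_2-p_1)/(\nu(\theta_2-\theta_1))$ is finite for all $\tau$. By (1),
$$d\zeta/d\tau=-a_0-a_1\zeta-a_2\zeta^2,$$
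where $a_0,a_1$ are bounded and $a_2\ge c$ is an average of $\varepsilon\partial_p^2H$. A large negative $\zeta$ would blow up in forward time, and a large positive $\zeta$ in backward time. Thus every barrier satisfies
$$|\partial_\theta p|\le C\nu.\tag{6}$$

Take a sequence of barriers with $\varepsilon\to0$, and moments $s_\varepsilon\to s_*$ such that $(\Phi-p_R(s_\varepsilon))/\nu\to\bar q$. Measure $\tau$ from $s_\varepsilon$. By (5) and (6), a subsequence converges locally uniformly to a family of uniformly Lipschitz graphs $q(\theta,\tau)$, $\tau\in\mathbb R$. This family is invariant under
$$\theta'=mq,\qquad q'=-V'(\theta)-a,\qquad a=p_R'(s_*),\tag{7}$$
and the mean of $q(\cdot,\tau)$ is $\bar q-a\tau$. The energy $E=mq^2/2+V+a\theta$ is conserved.

### 4.2. A moving resonance.

We show that $a\ne0$ is impossible. The argument is in the spirit of Hopf-type rigidity theorems [17]. After a rescaling and a reflection, $m=1$ and $a>0$. Put $W=V+a\theta$.

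Every orbit on the graph has $q=-a\tau+O(1)$, so it comes from $\theta=-\infty$ and returns there. The energy is continuous along the lifted graph and increases by $2\pi a$ per period, so it takes every real value. Hence for every $E$ the first root of $W=E$ has $W'>0$, since otherwise the orbit would tend to an equilibrium.

It follows that $W'>0$ everywhere. Indeed, if $W'(\theta_1)\le0$, the first point at which $W$ reaches its maximum over $(-\infty,\theta_1]$ is critical.

The inverse function of $W$ therefore has derivative $1/a+\varphi$, where $\varphi$ is smooth, $2\pi a$-periodic and of zero mean. If the orbit of energy $E$ turns at the moment $\tau_E$, then as $|\tau|\to\infty$
$$|\tau-\tau_E|=\frac{|q|}a+D(E)+o(1),\qquad D(E)=\int_0^\infty\frac{\varphi(E-t)}{\sqrt{2t}}\,dt.$$
So $q+a\tau\to a(\tau_E\pm D(E))$ as $\tau\to\pm\infty$.

Orbits on the graph stay at bounded distances from one another in $\theta$. Both limits are therefore the same for all orbits, and $D$ is constant. The $l$-th Fourier coefficient of $D$, $l\neq0$, equals that of $\varphi$ times the non-zero Fresnel integral $\int_0^\infty e^{-ilt/a}(2t)^{-1/2}dt$. Thus $\varphi=0$ and $V$ is constant, contrary to assumption 3.

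### 4.3. A resonance at rest.

Now let $a=0$. By assumption 3, $V$ has one well per period between its highest points. Suppose the graph has a point of energy $E_1<\max V$. At the ends of the well the energy is at least $\max V$. So the graph has, in the same well, a point whose energy $E_2\in(E_1,\max V)$ exceeds all critical values of $V$ below $\max V$. The second point oscillates over the whole interval $\{V\le E_2\}$, while the first stays strictly inside it. They overtake each other, which is impossible.

Hence $|q|\ge\sqrt{2(\max V-V)/m}$, and $q$ has the sign of $\bar q$ throughout the well. In particular $\bar q\ne0$.

If $\Phi\in[p_-,p_+]$, we can choose $s_\varepsilon$ with $p_R(s_\varepsilon)=\Phi$. This gives $\bar q=0$, a contradiction. If $\Phi\notin[p_-,p_+]$, we choose $s_\varepsilon=s_\pm$, or a moment close to it. We obtain the following statement.

**Lemma 1.** *Uniformly over all barriers, either $\Phi\ge p_++(A_+-o(1))\nu$ or $\Phi\le p_--(A_--o(1))\nu$. If $\Phi=p_++(A_++o(1))\nu$, then for $|s-s_+|\le C\nu\ell$ the barrier satisfies*
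$$q\ge\sqrt{2(\max V-V)/m}-o(1).\tag{8}$$

We call the barriers of the two kinds *upper* and *lower*.

## 5. The description of motion near the edge.

We treat the upper edge, put $s_+=0$, and drop the subscript in $k,A,\lambda,\Theta$. The change $(p,\theta)\to(-p,-\theta)$ gives the lower edge. Estimates in complex domains carry over to derivatives in slightly smaller domains.

### 5.1. The angle as the time.

Above the resonance $\theta$ increases. Solving $H=h$ for $p=P(h,s,\theta)$, we get
$$\frac{ds}{d\theta}=\partial_hP,\qquad \frac{dh}{d\theta}=-\partial_sP.\tag{9}$$
Adding a function of $s$ to $H$ is a canonical change of $h$. For $|s|\le s_1$, with $s_1$ a small constant, we use this freedom to make $\max_\theta\min_pH=0$. Then $U=-\min_pH\ge0$ vanishes quadratically at one angle. Let $x$ be the deviation of $\theta$ from this angle at $s=0$, and let $U_0=U|_{s=0}$. Then $U_0\asymp x^2$ for $|x|\le\pi$.

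The Morse lemma in $p$ gives
$$P=p_c(\theta,s)+\nu\sqrt{h+U}\;Q(\nu\sqrt{h+U},\theta,s),\tag{10}$$
where $p_c$ and $Q$ are analytic, $p_c=p_R+O(\varepsilon)$, and $Q(0,\theta,s)=\sqrt{2/m(s)}+O(\varepsilon)$. Since $|\partial_sU|\le C\sqrt{|U|}$,
$$\partial_sP=p_R'(s)+O\big(\nu\sqrt{1+|h|}\big)\qquad\text{whenever }|U|\le C|h+U|.\tag{11}$$

For small $h$ with $\operatorname{Re}h>0$, and $m=m(0)$,
$$T(h)=\int_{-\pi}^{\pi}\frac{dx}{\sqrt{2m(h+U_0)}}=\frac1\lambda\ln\frac{C_*}h+O\big(|h|^{1/2}+\varepsilon|\ln h|\big),$$
with a constant $C_*>0$. Define $\sigma,L,\mu,N$ by
$$\sigma=\frac{\nu L}\lambda,\qquad L=\ln\frac{C_*}{2\pi k\sigma},\qquad \mu=\frac1L,\qquad N=\lfloor L^{1/20}\rfloor.$$
Thus $L=\ell/2+O(\ln\ell)$, and $\sigma$ is approximately the advance of $s$ during one turn near the separatrix. Let $M$ be the map of (9) from the section $x=-\pi$ to the section $x=\pi$.

### 5.2. One turn near the separatrix.

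**Lemma 2.** *There are bounded real numbers $c_1,c_2$ with the following property. On the section put*
$$X=\frac{h+\pi ks+c_1\nu}{2\pi k\sigma},\qquad u=\frac s\sigma+\frac12+c_2\mu,\qquad Z=2X-u^2.$$
*For complex $|u|\le3N$, $|X|\le10N^2$, $\operatorname{Re}X\ge1/40$, the map $M$ is holomorphic and, up to $O(\nu^{1/4})$,*
$$u'=u+1-\mu\ln X,\qquad Z'=Z+2\mu u\ln X-\mu^2\ln^2X.\tag{12}$$
*During the turn $h=2\pi k\sigma\,(X+O(1+|u|))$. The same formulas describe the preceding turn if the conditions hold with $X-u+\frac12$ in place of $X$.*

*Proof.* Write $h_t=2\pi k\sigma X$, and let $\Lambda$ denote a power of $L$. Suppose that $|h-h_t|\le(\operatorname{Re}h_t+U_0)/4$ on the part of the turn already made. By (10) and (11),
$$|ds/d\theta|\le C\nu(\nu+x^2)^{-1/2},\qquad dh/d\theta=ks+O(\nu).$$
For $x<0$, therefore, $s$ differs from its initial value by $O(\nu\ln(2\pi/|x|))$, and $h(x)=h_t+O(\Lambda\nu|x|+\nu)$. The last estimate extends to $x\ge0$ because $|s|\le\Lambda\nu$. Since $\operatorname{Re}h_t\ge c\nu L$, it is stronger than the supposition, which thus holds for the whole turn.

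Consequently $h+U=(h(0)+U_0)(1+O(\Lambda\nu^{1/2}))$, and
$$\frac{ds}{d\theta}=\frac{\nu\,(1+O(\Lambda\nu^{1/2}))}{\sqrt{2m(h(0)+U_0)}},\qquad \frac{dh}{d\theta}=ks+\nu\beta(\theta)+R.$$
Here $\beta=-\partial_s\sqrt{2U/m}\,|_{s=0}$ is bounded. The remainder $R$ is $O(\nu)$ for $|x|\le\nu^{1/2}$, is $O(\Lambda\nu^2/x^2+\Lambda\nu^{3/2})$ elsewhere, and has integral $O(\Lambda\nu^{3/2})$.

Over each half-turn, integrate the deviation of $s$ from its value on the adjacent section. The result is a constant times $\nu$, up to $O(\Lambda\nu^{3/2})$, because $|x|/\sqrt{U_0}$ is bounded. With the same accuracy we get
$$h(0)=h+\pi ks+c_1\nu,\qquad s'=s+\nu T(h(0)),\qquad h'=h(0)+\pi ks'+c_1'\nu.$$
For $c_2=\lambda(c_1+c_1')/(2\pi k)$ these relations read $u'=u+1-\mu\ln X$ and $X'=X+u'-\frac12$. This is (12). The argument runs backward in $\theta$ without change. $\square$

### 5.3. Motion far from the edge.

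Let $F_1=\frac1{2\pi}\int P\,d\theta$ be the frozen action, and put
$$\Phi_0=F_1(0,0)=p_++A\nu+O(\varepsilon).$$
Let $r$ be the distance from $s$ to $0$ on the circle, and assume $r\ge N\sigma/2$. Let $\bar h(s)$ be the level $F_1=\Phi_0$, and let $\Delta=\partial_hF_1$ on this level. Then
$$\bar h\Delta\asymp r^2,\qquad \Delta\le C\sigma,\qquad 1/\Delta\le C(r^2/\varepsilon+1/\nu).\tag{13}$$
Indeed, for $r\ge s_1$ we have $\bar h\asymp1/\varepsilon$ and $\Delta\asymp\varepsilon$. For $r\le s_1$ we have $\Phi_0-F_1(0,s)\asymp s^2$ and $\partial_hF_1\asymp\nu(1+h)^{-1/2}\ln(2+1/h)$. Considering $\bar h\le1$ and $\bar h\ge1$ separately gives (13).

The function $P$ is holomorphic in the bidisc with center $(\bar h(s),s)$ and radii $c\bar h$, $cr$. For $r\ge s_1$ this follows from the implicit function theorem. For $r\le s_1$ it follows from (10): since $r^2/\bar h$ is small, $h+U$ stays relatively close to its value at the center. In this bidisc $\int\sup|\partial_hP|\,d\theta\le C\Delta$ and $|\partial_sP|\le Cr$. After the bidisc is rescaled to unit size, the vector field (9), integrated over a turn, has size $O(\delta)$, where
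$$\delta=\Delta/r\le C\sigma/r\le C/N.$$

We average to the fixed order $n=250$ (cf. [18, 19]). Let $2\pi F$ be the sum of the first $n$ terms of the Magnus series of $P$. Its $j$-th term is an integral of iterated Poisson brackets of $j$ copies of $P$. So $F$ does not depend on the canonical coordinates, and $F=F_1+O(\delta r^2)$ in a smaller bidisc.

In the rescaled variables, $M$ differs from the time-one map of $2\pi F$ by $O(\delta^{n+1})$. To see this, multiply $P$ by a complex parameter. Both maps are holomorphic and bounded for parameter values up to $c/\delta$, and their Taylor series agree through order $n$.

The levels $F=f$ are graphs $h=\mathcal E(s,f)$, holomorphic for $|f-\Phi_0|\le cr^2$. The time along the flow of $2\pi F$ is $\xi=\frac1{2\pi}\int\partial_f\mathcal E\,ds$. By Cauchy's estimate and (13),
$$|\partial_f^2\mathcal E|\le C\bar h/r^4\le C\big(1/\varepsilon+1/(\nu r^2)\big).$$
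The last term has integral $o(1/\varepsilon)$ over $r\ge N\sigma/2$. At fixed $s\neq0$ we have $\varepsilon\partial_f^2\mathcal E\to\partial_p^2H_0(p_+,s)$ as $\varepsilon\to0$ and $f\to p_+$. Hence $|\partial_f\xi|\le C/\varepsilon$. Moreover, the time needed to go round the circle from the *exit* $u=N$ to the next *entrance* $u=-N$ has $f$-derivative $(\Theta+o(1))/(2\pi\varepsilon)$.

One step of $M$ changes $F$ by $O(r^2\delta^{n+1})$ and $\xi$ by $1+O(\delta^n+r^2\delta^{n+1}/\varepsilon)$. There are $O(1/\delta)$ steps while $r$ changes by a factor of two. Summing over dyadic ranges of $r$, the total errors in $F/\varepsilon$ and $\xi$ are $O(L^2N^{2-n})=O(L^{-10})$. Orbits with bounded $\operatorname{Im}\xi$ and $\operatorname{Im}F/\varepsilon$ keep $|\operatorname{Im}s|\le C\Delta$, so they remain in the bidiscs.

Fix a real $f$ with $|f-\Phi_0|\le C\sigma^2\ln^2L$, and put $w=(F-f)/\varepsilon$. Let $\xi_{\rm out}$ and $\xi_{\rm in}$ be the times measured from the exit and from the entrance. We have proved the following.

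**Lemma 3.** *An iterate of $M$, whose number depends only on $f$ and $\varepsilon$, carries points with bounded complex $(\xi_{\rm out},w)$ to the next entrance. It has the form*
$$\xi_{\rm in}=\xi_{\rm out}+\alpha-\frac{\Theta w}{2\pi}+o(1),\qquad w'=w+O(L^{-10}),$$
*with a constant $\alpha\in[0,1)$. Near the entrance and the exit, for $|\xi|\le\ln L$, a single step is $(\xi,w)\mapsto(\xi+1,w)+O(L^{-10})$.*

We also need $F$ in the complex zones $|u\mp N|\le cN$, $|Z|\le cN^2$. There (10) and (11) give
$$P-P(0,0,\theta)=-\frac{ks^2}2+\sigma h\chi(\theta)+R_1,\qquad \chi=\frac{\nu/\sigma}{\sqrt{2m(2\pi k\sigma+U_0)}},$$
with
$$\int\chi\,d\theta=1+O(\nu^{1/4}),\qquad \int|x|\chi\,d\theta=O(\mu),\qquad \int\sup|R_1|\,d\theta=O(\mu\sigma^2N^2\ln N).$$
For the Hamiltonian without $R_1$, the Magnus series terminates. The first term contributes $-ks^2/2+\sigma h/2\pi$ to $F$, up to a negligible error. The second is a multiple of $\sigma s\int x\chi\,d\theta$, and the third is a constant $O(\sigma^2)$. The terms are multilinear in $P$, so $R_1$ changes them by no more than a constant times its own size. Therefore
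$$F=\Phi_1+\frac{k\sigma^2}2\big(Z+G(u,Z)\big),\qquad G=O(\mu N^3),\qquad \Phi_1=\Phi_0+O(\sigma^2),\tag{14}$$
where $G$ is holomorphic and $\Phi_1$ is a real constant.

### 5.4. Passage through the edge.

Write $f=\Phi_1+k\sigma^2Z_f/2$. Start from the point with $F=f$ and $\xi_{\rm in}=\xi$, and make $2N$ steps. Let $J(\xi)$ be the resulting change of $Z+G$, that is, of $2F/(k\sigma^2)$. With $y_0$ a large constant, we consider two ranges:

- **(a)** $-1/32\le Z_f\le y_0^2$ and $|\xi-\frac12|\le\frac18$;
- **(b)** $Z_f=y^2$ with $y_0\le y\le\frac12\ln L$, and $|\operatorname{Re}\xi|\le6$, $|\operatorname{Im}\xi|\le y-1$.

In both ranges $\operatorname{Re}((\xi+j)^2+Z_f)/2\ge1/32$ for all integers $j$. This remains true if $Z_f$ moves in a complex disc of radius $1/32$. So (12) and (14) give, by induction,
$$u_j=\xi+j+O(\mu N^3),\qquad Z_j=Z_f+O(\mu N^3),\qquad -N\le j\le N.\tag{15}$$
In particular $\xi_{\rm out}=\xi+o(1)$ and $J=O(\mu N^3)$. Since $J$ is holomorphic in $Z_f$, replacing $w=0$ by a bounded $w$ changes $J$ by $O(\mu^3N^3)=o(\mu^2)$.

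Substituting (15) into (12), we obtain
$$J=\mu\sum_{j=-N}^{N-1}g(\xi+j)+G(\xi+N,Z_f)-G(\xi-N,Z_f)+O(\mu^2N^6),$$
where $g(u)=2u\ln\frac{u^2+Z_f}2$. The terms with $G$ are holomorphic in a disc of radius $cN$, so their derivatives of order $25$ are $O(\mu N^{-22})$. Also $g^{(25)}(u)=O(|u|^{-24})$ for $|u|\ge N/2$. Hence, in slightly smaller domains,
$$J^{(25)}(\xi)=\mu\sum_{j\in\mathbb Z}g^{(25)}(\xi+j)+O(\mu^{3/2}).\tag{16}$$

*Range (a).* The sum in (16) is meromorphic in $\xi$. Its poles are the zeros of $(\xi+j)^2+Z_f$, and poles with different $j$ are distinct. So the sum is not identically zero. By compactness in $Z_f$, $|J^{(25)}|\ge c\mu$ on some real subinterval of fixed length. Taking a finite difference of order $25$ there, we get
$$\max_{\xi\ \rm real}|J(\xi)|\ge c\mu.\tag{17}$$

*Range (b).* The Fourier transform of $\ln(u^2+y^2)$ at a frequency $l\ne0$ is $-e^{-2\pi|l|y}/|l|$. By Poisson summation, the sum in (16) equals $S^{(25)}$, where
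$$S(\xi)=-\frac2\pi\sum_{l\ge1}\frac{1+2\pi ly}{l^2}\,e^{-2\pi ly}\sin2\pi l\xi.$$

To bound the remainder we use its periodicity in a complex strip, as in the theory of separatrix splitting [20]. Shifting $\xi$ by one moves both ends of the passage by one step. So Lemma 3 gives $J(\xi+1)-J(\xi)=O(L^{-10})$. The function $R_2=(J-\mu S)^{(25)}$ is thus periodic up to $O(L^{-10})$, and it is $O(\mu^{3/2})$ for $|\operatorname{Im}\xi|\le y-3$. For $|\operatorname{Im}\xi|\le1$ and $|\operatorname{Re}\xi|\le2$, write
$$R_2'(\xi)=\frac1{2\pi i}\oint\frac{\pi^2R_2(t)}{\sin^2\pi(t-\xi)}\,dt.$$
The contour is the rectangle of width $1$ centered on $\operatorname{Re}t=\operatorname{Re}\xi$, with horizontal sides $\operatorname{Im}t=\pm(y-3)$. The vertical sides cancel up to $O(L^{-10})$. The horizontal sides give $O(\mu^{3/2}e^{-2\pi y})$, which is the larger bound since $y\le\frac12\ln L$.

Every derivative of $J-\mu S$ has integral $O(L^{-10})$ over a period. Integrating back, we find
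$$J(\xi)=J_0+\mu S(\xi)+O(\mu^{3/2}e^{-2\pi y}),\tag{18}$$
with a real constant $J_0$.

### 5.5. The period map.

Put
$$K(y)=\frac{2k\Theta}{\lambda^2}\,L\,y\,e^{-2\pi y}.$$

**Lemma 4.** *Let $Z_f=y^2$, $y\ge y_0$, and $K(y)\asymp1$. In suitable coordinates $(\psi,\eta)$, the period map of (1) differs from (3) with $K=K(y)$ by $o(1)$, together with all derivatives, on any bounded range of $\eta$.*

*Proof.* Streamlines correspond to orbits of $M$. Near the entrance, a smooth change of coordinates of size $O(L^{-10})$ makes $M$ exactly the unit shift in $\xi_{\rm in}$. To construct it, take the identity near $\xi_{\rm in}=0$, let the conjugacy equation define it near $\xi_{\rm in}=1$, and interpolate. Then $(\xi_{\rm in}\bmod1,\,w)$ are coordinates on an annulus that goes round a section $s=\mathrm{const}$.

The period map is the passage through the edge followed by the passage of Lemma 3. Since $\xi$ is conjugate to $2\pi F$, its invariant area is a multiple of $(1+o(1))\,d\xi\,dw$. Being Hamiltonian, it has zero net flux through closed curves.

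By (18), the passage through the edge adds to $w$ the quantity
$$\frac{kL^2}{2\lambda^2}J=w_0-\frac{K(y)}\Theta\sin2\pi\xi+o(1),$$
with a constant $w_0$. The image of the circle $w=0$ must meet that circle, and $F$ is conserved up to $o(\varepsilon)$ on the way round. So $w_0$ is bounded. The zero flux condition then gives $w_0=o(1)$. It remains to apply Lemma 3 and to put $\psi=2\pi\xi_{\rm in}$, $\eta=2\pi\alpha-\Theta w$. $\square$

## 6. The last barrier.

### 6.1. Existence.

Let $K'>0$ be a parameter value as in the definition of $K_1$, and choose the large root $y=y'$ of $K(y)=K'$. By Lemma 4 and Moser's theorem, the period map has an invariant curve with bounded $w$. By Birkhoff's theorem, the torus swept by this curve is a barrier. We denote it by $\mathcal C_+$.

Suppose that all streamlines of a barrier pass the edge with $Z=y^2+o(1)$, where $y_0\le y\le\frac12\ln L$. By (15), this is the case for $\mathcal C_+$. At the moment $s=0$ each streamline is on a turn with bounded $u$, so Lemma 2 gives $h=2\pi k\sigma(y^2/2+O(1))$. The function $P$ increases with $h$, and
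$$F_1(h,0)=\Phi_0+\frac\nu{2\pi}\int_0^hT(h')\,dh'+o(\sigma^2).$$
Hence
$$\Phi=p_++A\nu+k\sigma^2\big(y^2/2+O(1)\big).\tag{19}$$

If $K(y)\asymp1$, then
$$2\pi y=\ln\frac{k\Theta\,\ell\ln\ell}{2\pi\lambda^2K(y)}+o(1).$$
Since $\sigma=\nu(\ell/2+O(\ln\ell))/\lambda$, formula (19) becomes (4) with $K_+=K(y)(1+o(1))$.

### 6.2. Non-existence.

Let $\Gamma$ be any upper barrier lying on or below $\mathcal C_+$. By Lemma 1 and (19), it satisfies (8). We show in three steps that it obeys (19) with $K'-o(1)\le K(y)\le K_2+o(1)$.

*Step 1: one streamline of $\Gamma$ lies in the range of Sect. 5.* For $|s|\le C\sigma$, the variables $\zeta_\pm=x\pm mq/\lambda$ satisfy
$$d\zeta_\pm/d\tau=\pm\lambda\zeta_\pm+O(x^2+\sigma),$$
by (5). Choose small constants $x_1\ll x_2$. We claim that on $\Gamma$
$$mq\ge\lambda|x|/2\qquad\text{for }-x_1\le x\le-\nu^{3/4}.$$

Otherwise the point lies in the sector $\zeta_+\le-\nu^{3/4}/2$, $|\zeta_-|\le5|\zeta_+|$, and $|\zeta_+|\le x_1+o(1)$ by (8). This sector is forward invariant while $|\zeta_+|\le x_2$. In it $|\zeta_+|$ grows exponentially, and $|\zeta_-/\zeta_+|$ falls below $1/2$ in a bounded time. After a time $O(L)$ the point reaches $\zeta_+=-x_2$ with $q\le-c$. This contradicts (8) and proves the claim.

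Follow the streamline of $\Gamma$ that crosses the section $x=-\pi$ at $u=0$, and let $s_0,h_0$ be its values there. By the claim and (8), $d\theta/d\tau\ge c|x|$ until $x=-\nu^{3/4}$. On this stretch $s=s_0+O(\nu\ln(2\pi/|x|))$, and $dh/d\theta=ks+O(\nu)$ by (11). At its end, therefore, $h=h_0+\pi ks_0+O(\nu)$. But there $h\ge-U=-O(\nu^{3/2})$. So the initial point has $Z=2X\ge-O(\mu)$. It also has $Z\le y'^2+o(1)$, because $\Gamma$ is not above $\mathcal C_+$.

Lemma 2 now applies to the $N$ preceding turns, on which $X=(j^2+Z)/2+o(1)$, $j=1,\dots,N$. The streamline thus crosses the entrance on a level $F=f$ with
$$-o(1)\le Z_f\le y'^2+o(1).$$

*Step 2: all streamlines of $\Gamma$ have nearly the same level.* Measure $w$ from this $f$. Compare the streamline of Step 1 with another streamline of $\Gamma$ that has $|\xi_{\rm in}|\le2$ and bounded $w$. By Lemma 3, at the preceding exit the two were $\Theta|w|/2\pi+O(1)$ turns apart. They cannot overtake each other, so $|w|\le C_0$ with a fixed $C_0$.

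The trace of $\Gamma$ on the section is a continuous graph over $s$. By continuity, it satisfies $|w|\le C_0$ for $|\xi_{\rm in}|\le2$ and contains all these phases. Each of its points returns to this trace after one period, and $F$ changes by $o(\varepsilon)$ between the exit and the entrance. Consequently
$$|J(\xi)|\le C\mu^2\tag{20}$$
for all real $\xi\in[0,1]$ in the relevant range, (a) or (b).

*Step 3: comparison with the jump.* In range (a), inequality (20) contradicts (17). So $Z_f=y^2$ with $y\ge y_0$, and (19) holds. By (18), the oscillation of $J$ is at least $c\mu ye^{-2\pi y}$. Then (20) gives $K(y)\le C$. Since $y^2\le y'^2+o(1)$, we also have $K(y)\ge K'-o(1)$.

Lemma 4 therefore applies, and $\Gamma$ gives an invariant closed curve of the period map in a bounded range of $\eta$. Along a subsequence, $K(y)\to K_\infty$ and these curves converge in the Hausdorff metric. The limit is a compact invariant set of (3), with $K=K_\infty$, that separates the cylinder. By Birkhoff's theorem, $K_\infty\le K_2$.

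### 6.3. End of the proof.

Fix $\mathcal C_+$ and its counterpart $\mathcal C_-$ at the lower edge. The pointwise minimum and maximum of two barriers are barriers, because the regions below barriers are invariant. By (6), the infimum of all upper barriers is again a barrier; call it $\Gamma_+$. Let $\Gamma_-$ be the supremum of all lower barriers.

For any barrier $\Gamma$, the barrier $\max(\min(\Gamma,\Gamma_+),\Gamma_-)$ is upper or lower by Lemma 1. So it equals $\Gamma_+$ or $\Gamma_-$, and $\Gamma$ has no point strictly between them. Birkhoff's theorem now gives the rest of (i).

Section 6.2 applies to $\Gamma_+$ for every admissible $K'$, and $K'$ can be taken arbitrarily close to $K_1$. This proves (ii) for $\Gamma_+$. The case of $\Gamma_-$ follows by symmetry. $\square$

## 7. An example: the flow between counter-rotating cylinders.

The flow of [1], with the radius ratio $0.2$ and the modulation amplitude $0.4$ used there, is
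$$\dot\rho=\varepsilon\kappa(\rho-1)\cos\theta,\qquad \dot z=\varepsilon b(\rho),\qquad \dot\theta=\omega-\varepsilon\kappa\frac{2\rho-1}\rho\sin\theta,$$
where $z$ has period $1$, $\kappa>0$, and
$$b=1-\frac{\ln\rho}{\ln5},\qquad \omega=-\frac{3-\sin2\pi z}{12}\,\rho+\frac{15-\sin2\pi z}{12\rho}.$$
It has the form (1) with
$$s=z,\qquad dp=\rho b\,d\rho,\qquad \partial_pH_0=\omega/b,\qquad H_1=-\kappa\rho(\rho-1)\sin\theta.$$

The resonance $\rho^2=(15-\sin2\pi z)/(3-\sin2\pi z)$ has exactly two critical points. Both are non-degenerate, with values $\rho_-=2$ and $\rho_+=\sqrt7$. For $2\le\rho\le\sqrt7$ we have $\partial_\rho\omega\le-1/3$, $\omega\le1/4$ and $0<-b'/b<0.6$. Hence $\partial_\rho(\omega/b)<0$. After the change $\theta\to-\theta$, assumptions 1–3 hold for every $\kappa>0$.

Let $\rho^\pm$ be the radii of the round cylinders with the same flux as $\Gamma_\pm$. At the two edges,
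$$m=\frac{|\partial_\rho\omega|}{\rho b^2},\qquad \lambda^2=\frac{\kappa(\rho-1)|\partial_\rho\omega|}{b^2},\qquad k=\rho b\,\frac{|\partial_z^2\omega|}{|\partial_\rho\omega|},\qquad A=\frac4\pi\sqrt{\frac{\kappa\rho(\rho-1)}m}.$$
Here $|\partial_\rho\omega|$ equals $2/3$ at $\rho_-$ and $1/3$ at $\rho_+$, and $|\partial_z^2\omega|=\pi^2(\rho^2-1)/(3\rho)$. The theorem gives
$$\rho^+=\sqrt7+\frac4\pi\sqrt{3(\sqrt7-1)\kappa\varepsilon}+e_+\,\varepsilon\ell^2\ln^2\frac{B_+\ell\ln\ell}{K_+},$$
$$\rho^-=2-\frac4\pi\sqrt{\frac{3\kappa\varepsilon}2}-e_-\,\varepsilon\ell^2\ln^2\frac{B_-\ell\ln\ell}{K_-},$$
with
$$e_+=\frac{3(\sqrt7+1)\,b(\sqrt7)^2}{32\sqrt7\,\kappa},\qquad e_-=\frac{9\,b(2)^2}{256\,\kappa},\qquad B_\pm=16\pi e_\pm\left|\frac d{d\rho}\,\frac{5-\rho^2}{4\rho\,b(\rho)}\right|_{\rho=\rho_\pm}.$$
The error $O(\varepsilon)$ made in passing from $p$ to $\rho$ is absorbed in the $o(1)$ terms of $K_\pm$. The values $2$ and $\sqrt7$ are the boundaries found in [1].

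## Conclusions.

We have proved that the domain swept by a resonance is a single region of instability for every small $\varepsilon$, and we have located its two boundary tori. The statement holds for all time and covers both scattering and capture. Formula (4) is explicit except for the factor $K_\pm$, whose limit points lie in an interval of relative length below $1.4\%$. If $K_1=K_2$, as is believed, then $K_\pm$ converges to this common value.

The theorem is asymptotic and gives no numerical range of $\varepsilon$. It concerns the extent of transport: it does not prove the diffusion equation of [1], and it does not exclude stability islands between $\Gamma_-$ and $\Gamma_+$.

## References

[1] D. L. Vainchtein, A. I. Neishtadt, I. Mezic, On passage through resonances in volume-preserving systems, arXiv:nlin/0604047 (2006).

[2] V. I. Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, *Russian Math. Surveys* 18:6 (1963), 85.

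[3] A. I. Neishtadt, A. A. Vasiliev, Destruction of adiabatic invariance at resonances in slow-fast Hamiltonian systems, arXiv:nlin/0511050.

[4] J. H. E. Cartwright, M. Feingold, O. Piro, Chaotic advection in three-dimensional unsteady incompressible laminar flow, *J. Fluid Mech.* 316 (1996), 259.

[5] D. Dolgopyat, Repulsion from resonances, *Mém. Soc. Math. Fr.* 128 (2012).

[6] A. Blumenthal, J. De Simoi, K. Zhang, Diffusion limit for a slow-fast standard map, arXiv:1806.06398.

[7] N. Duignan, J. D. Meiss, Nonexistence of invariant tori transverse to foliations: an application of converse KAM theory, arXiv:2010.12116.

[8] S. M. Soskin, O. M. Yevtushenko, R. Mannella, Divergence of the chaotic layer width and strong acceleration of the spatial chaotic transport in periodic systems driven by an adiabatic ac force, arXiv:nlin/0408022.

[9] B. V. Chirikov, A universal instability of many-dimensional oscillator systems, *Phys. Rep.* 52 (1979), 263.

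[10] D. Treschev, Width of stochastic layers in near-integrable two-dimensional symplectic maps, *Physica D* 116 (1998), 21.

[11] M. R. Herman, Sur les courbes invariantes par les difféomorphismes de l'anneau, vol. 1, *Astérisque* 103–104 (1983).

[12] J. N. Mather, Variational construction of orbits of twist diffeomorphisms, *J. Amer. Math. Soc.* 4 (1991), 207.

[13] J. Moser, On invariant curves of area-preserving mappings of an annulus, *Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II* (1962), 1.

[14] J.-L. Figueras, A. Haro, A. Luque, Rigorous computer-assisted application of KAM theory: a modern approach, *Found. Comput. Math.* 17 (2017), 1123.

[15] R. S. MacKay, I. C. Percival, Converse KAM: theory and practice, *Comm. Math. Phys.* 98 (1985), 469.

[16] J. M. Greene, A method for determining a stochastic transition, *J. Math. Phys.* 20 (1979), 1183.

[17] M. Bialy, L. Polterovich, Hopf-type rigidity for Newton equations, *Math. Res. Lett.* 2 (1995), 695.

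[18] W. Magnus, On the exponential solution of differential equations for a linear operator, *Comm. Pure Appl. Math.* 7 (1954), 649.

[19] A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, *J. Appl. Math. Mech.* 48 (1984), 133.

[20] V. F. Lazutkin, Splitting of separatrices for the Chirikov standard map, *J. Math. Sci.* 128 (2005), 2687.
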